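\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}
\title{Diagonalization of the Harper operator and Cartan subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be irrational and let $H_\alpha=u+u^*+v+v^*$ be the Harper operator in the rotation algebra $A_\alpha$. We decompose the trace representation of $A_\alpha$ into irreducible representations $\pi_t$ in which $H_\alpha$ has an orthonormal basis of eigenvectors. The eigenvalues are $e(t+k\alpha)$, $k\in\Z$, where $e$ is obtained by inverting the integrated density of states. The spectral projections of $H_\alpha$ generate a Cartan subalgebra of the hyperfinite II$_1$ factor. More generally, the relative commutant of the almost Mathieu operator is a Cartan subalgebra for every irrational $\alpha$ and every positive coupling.
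\end{abstract}

\maketitle

Fix an irrational number $\alpha\in(0,1)$. Two unitaries with $uv=e^{2\pi i\alpha}vu$ generate the rotation algebra $A_\alpha$, which is simple and has a unique tracial state $\tau$. Its weak closure $R$ on $L^2(A_\alpha,\tau)=\ell^2(\Z^2)$ is the hyperfinite II$_1$ factor. We consider the almost Mathieu operators and the Harper operator,
$$H_{\alpha,\lambda}=u+u^*+\lambda(v+v^*),\quad\lambda>0,\qquad H_\alpha=H_{\alpha,1}.$$
The Fourier automorphism $\sigma(u)=v$, $\sigma(v)=u^*$ takes $H_{\alpha,\lambda}$ to $\lambda H_{\alpha,1/\lambda}$, and so fixes $H_\alpha$.

Boca \cite{B} used theta functions to construct projections in the fixed point algebra $A_\alpha^\sigma$, with the spectral analysis of $H_\alpha$ in view. The spectrum is by now well understood as a set. It is a Cantor set for every $\lambda$ (\cite{AJ}), it has measure zero for $\lambda=1$ (\cite{L},\cite{AK}), and the recent preprint \cite{BF} shows that all its gaps are open. Much less is known about how to diagonalize the operator. For $\lambda>1$ and Diophantine $\alpha$, it has a basis of eigenvectors in almost all of the usual representations on $\ell^2(\Z)$ (\cite{J1}). This fails for sufficiently Liouville $\alpha$. The Harper operator itself has no eigenvector in any of these representations, whatever the irrational $\alpha$ (\cite{J2}).

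We show that $H_\alpha$ becomes diagonal in a different, canonical family of representations. The integrated density of states $N(E)=\tau\big(\mathbf 1_{(-\infty,E]}(H_\alpha)\big)$ is continuous (see \cite{Sh}). Let $\|t\|$ be the distance from $t$ to $\Z$, and define $e(t)\in\spec(H_\alpha)$ by
$$N\big(e(t)\big)=1-2\|t\|,\qquad t\in\R .$$
This determines $e(t)$ for all but countably many $t$; for the others we take the larger solution. Our main result (Theorem 4.4) is that \emph{for every irrational $\alpha$ and almost every $t$ there is an irreducible representation $\pi_t$ of $A_\alpha$ on $\ell^2(\Z)$, unique up to equivalence, with}
$$\pi_t(H_\alpha)\,\delta_k=e(t+k\alpha)\,\delta_k,\qquad k\in\Z,$$
\emph{and the trace representation is the direct integral of the $\pi_t$, $0\le t\le\frac12$.}

One consequence is an exact selection rule. Every correlation measure $\tau\big(a^*\mathbf 1_{dE'}(H_\alpha)\,a\,\mathbf 1_{dE}(H_\alpha)\big)$ is carried by the pairs with
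$$N(E')\in\pm N(E)+2\Z+2\alpha\Z .$$
It follows that the commutator with $H_\alpha$, which governs the optical conductivity, has purely singular spectrum. Another consequence is an isomorphism of $R$ onto $R^{\sigma^2}$ which turns $H_\alpha$ into the function $e$ of $u$. Hierarchical selection rules were observed numerically in a related model in \cite{MK}.

A maximal abelian subalgebra of $R$ is a \emph{Cartan subalgebra} if the unitaries which normalize it generate $R$. We also prove (Theorem 3.3) that \emph{$\{H_{\alpha,\lambda}\}'\cap R$ is a Cartan subalgebra for all irrational $\alpha$ and all $\lambda>0$, and that it equals $W^*(H_\alpha)$ for $\lambda=1$.} The explicit list of eigenvalues is established here only for $\lambda=1$.

Section 1 contains the identity on which everything rests. At a root of unity we find a matrix which commutes with the Harper matrix and anticommutes, up to rank one, with a square root $w$ of a multiple of $vu^*$. Thus $w$ is a Cauchy matrix in the basis of eigenvectors. In Section 2 we show that every unitary Cauchy matrix is close to a sparse one, independently of its size. Section 3 derives the Cartan property. In Section 4 the vanishing of two Lyapunov exponents at $\lambda=1$ is used to replace sparse matrices by band matrices, and the $\pi_t$ are obtained as limits.

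\section{A Cauchy matrix attached to the finite Harper operator}

Because of $\sigma$ we may assume $0<\lambda\le1$, and we write $H=H_{\alpha,\lambda}$. Let $\omega=e^{\pi i\alpha}$ and let $u,w$ be generators of $A_{\alpha/2}$ with $uw=\omega wu$. Taking $v=wuw$ identifies $A_\alpha$ with $C^*(u,w^2)$, and then
\begin{equation}
H=T+T^*,\qquad T=u+\lambda v=(1+\lambda\omega w^2)u .
\end{equation}
This is a form of the chiral gauge (see \cite{JK}).

In the rest of this section $q=2h+1$ is an odd prime, $\rho$ is a primitive $q$-th root of unity and $\omega=\rho^2$. We work on functions of $\zeta$, $\zeta^q=1$, with the orthonormal basis $\chi_m(\zeta)=\zeta^m$, $|m|\le h$. Put
$$(uf)(\zeta)=f(\omega\zeta),\qquad (wf)(\zeta)=\zeta f(\zeta),$$
and define $H$ by (1.1). With $c=i\sqrt\lambda\,\rho$, so that $\bar c=-c/\omega$, we have
$$(Hf)(\zeta)=(1-c^2\zeta^2)f(\omega\zeta)+(1-c^2\zeta^{-2})f(\omega^{-1}\zeta).$$

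We first make $H$ tridiagonal. Reductions of this kind come from the Bethe ansatz for Harper's equation (\cite{WZ},\cite{FK},\cite{ATW}). Since $c^q$ is purely imaginary,
$\prod_\zeta(1+\bar c/\zeta)=1+\bar c^{\,q}=1-c^q=\prod_\zeta(1-c\zeta)\ne0$.
Hence there is a nowhere vanishing function $D$ with
$$D(1)=1,\qquad \frac{D(\omega\zeta)}{D(\zeta)}=\frac{1+\bar c/\zeta}{1-c\zeta}.$$
We regard $D$ as a multiplication operator. Then $L=D^{-1}HD$ is given by
$$(Lf)(\zeta)=(1+c\zeta)(1+\bar c/\zeta)f(\omega\zeta)+(1+\bar c\zeta)(1+c/\zeta)f(\omega^{-1}\zeta),$$
that is,
\begin{equation}
\begin{split}
L\chi_m&=\beta_m\chi_{m+1}+(1+\lambda)(\omega^m+\omega^{-m})\chi_m-\beta_{m-1}\chi_{m-1},\\
\beta_m&=i\sqrt\lambda\,(\rho^{2m+1}-\rho^{-2m-1})\in\R .
\end{split}
\end{equation}
As $\beta_m=0$ exactly when $m\equiv h\pmod q$, the matrix $L$ is tridiagonal with nonzero off-diagonal entries. So $H$ has simple eigenvalues $E_j$, with orthonormal eigenvectors $\xi_j$. The vectors $D^*\xi_j$ are eigenvectors of $L^*$, and their coordinates
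$$g_j(m)=\langle \xi_j,D\chi_m\rangle$$
do not vanish at $m=\pm h$. Both $H$ and $L$ commute with the reflection $\zeta\mapsto\zeta^{-1}$, so each $\xi_j$ and each $g_j$ is even or odd. We set
$$\mu_j=2|g_j(h)|^2=2|g_j(-h)|^2>0,$$
and write $a_{jk}=\langle a\xi_k,\xi_j\rangle$ for any operator $a$.

\begin{prop}
There are real numbers $x_j$ such that
\begin{equation}
(x_j+x_k)\,w_{jk}=2\,\overline{g_j(-h)}\,g_k(h).
\end{equation}
Their moduli are nonzero and distinct. When the $x_j$ are ordered by modulus, their signs alternate.
\end{prop}

\begin{proof}
Let $J\chi_m=(-1)^{h-m}\chi_m$ and $X=DJD^*$. By (1.2), $LJ=JL^*$. Hence
$$HX=DLJD^*=DJL^*D^*=XH,$$
so $X\xi_j=x_j\xi_j$ with $x_j$ real. The operator $Jw+wJ$ kills $\chi_m$ for $m<h$ and sends $\chi_h$ to $2\chi_{-h}$. Since $w$ commutes with $D$ and $D^*$,
\begin{equation}
Xw+wX=2\langle\,\cdot\,,D\chi_h\rangle D\chi_{-h}.
\end{equation}
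This gives (1.3), and in particular $x_j+x_k\neq0$ for all $j,k$. It also shows that $-w^*Xw=X-2\langle\,\cdot\,,D\chi_h\rangle D\chi_h$ is a rank one perturbation of $X$. Thus the families $(x_j)$ and $(-x_j)$ interlace. They have no common point, so the interlacing is strict, which is the last assertion.
\end{proof}

From now on the eigenvectors are numbered so that $|x_{-h}|<\dots<|x_h|$. This numbering is far from the order of the energies.

\begin{lem}
The number of eigenvalues of $H$ larger than $E_j$ differs by at most one from the number of $q$-th roots of unity with real part larger than $\operatorname{Re}\omega^j$.
\end{lem}

\begin{proof}
The $E_j$ are distinct, the $|x_j|$ are distinct, and all depend continuously on $\lambda\in(0,1]$. So we may let $\lambda\to0$, with $q$ fixed. Then $D\to1$ and $H\to u+u^*$. By parity, each $\xi_j$ tends, up to a phase, to a normalized vector $\chi_m\pm\chi_{-m}$ with $0\le m\le h$. Call $m$ the level of $j$. Level $0$ occurs once and every other level twice. It suffices to show that $j$ has level $|j|$.

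If $j$ has level $m$, then $x_j\to(-1)^{h-m}$. Solving the recurrence for $g_j$ from the end $h$ gives $|g_j(l)/g_j(l-1)|\asymp\sqrt\lambda$ for $m<l\le h$, because $\operatorname{Re}\omega^l\ne\operatorname{Re}\omega^m$. Hence $\mu_j\asymp\lambda^{h-m}$. If $j$ and $k$ have levels $m$ and $m-1$, then $|w_{jk}|$ has a positive limit, and (1.3) gives $\big||x_j|-|x_k|\big|\asymp\lambda^{h-m+1/2}$. With $j_0$ the index of level $0$, it follows that
$$\big||x_j|-|x_{j_0}|\big|\asymp\lambda^{h-m+1/2}\qquad\text{if $j$ has level $m\ge1$.}$$
So on each side of $j_0$ the levels increase weakly as we move away from $j_0$. Two indices of the same level cannot be adjacent, since the signs alternate. Each side therefore carries the levels $1,\dots,h$ in this order.
\end{proof}

We shall also need the odd powers of $w$. Let $P_l(E)$ be the determinant of the block of $E-L$ on the indices $h-l+1,\dots,h$, with $P_0=1$, and put
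$$p_l=(-1)^lP_l/(\beta_{h-1}\cdots\beta_{h-l}),\qquad 0\le l<q.$$
The recurrence for $g_j$ and parity give $g_j(\pm(h-l))=p_l(E_j)g_j(\pm h)$. For odd $r\le q$ we have $Xw^r+w^rX=\sum_{l<r}(-1)^lw^l(Xw+wX)w^{r-1-l}$. So (1.3) and (1.4) yield
\begin{equation}
(w^r)_{jk}=w_{jk}\sum_{l=0}^{r-1}(-1)^l\,p_l(E_j)\,p_{r-1-l}(E_k).
\end{equation}

\section{Sparseness of unitary Cauchy matrices}

In this section $U$ is any unitary $q\times q$ matrix of the form
$$U_{jk}=\frac{\sqrt{\mu_j\nu_k}}{x_j-y_k},\qquad \mu_j,\nu_k>0,$$
where the $x_j$ and $y_k$ form a set $Z$ of $2q$ distinct real numbers. By (1.3), $(w_{jk})$ has this form, with $y_k=-x_k$ and $\nu_k=\mu_k$, after its rows and columns are multiplied by phases.

Put $\mu=\sum\mu_j\delta_{x_j}$, $\nu=\sum\nu_k\delta_{y_k}$ and $B(x,r)=[x-r,x+r]$. The \emph{span} of a pair $(j,k)$ is the closed interval with endpoints $x_j$ and $y_k$.

\begin{lem}
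For all $j$ and all $r>0$,
$$\sum_{k:\,|y_k-x_j|\ge r}|U_{jk}|^2\le\frac{4\mu_j}{\mu(B(x_j,r))}.$$
The same holds for columns, with $\nu$ in place of $\mu$.
\end{lem}

\begin{proof}
Let $f_l=\sqrt{\mu_l}$ if $x_l\in B(x_j,r)$ and $f_l=0$ otherwise, so that $\|f\|^2=\mu(B(x_j,r))$. If $|y_k-x_j|\ge r$, the numbers $x_l-y_k$ with $f_l\ne0$ have one sign and modulus at most $2|x_j-y_k|$. Hence $|(U^*f)_k|\ge\|f\|^2|U_{jk}|/(2\sqrt{\mu_j})$. Now square, sum over $k$ and use $\|U^*f\|=\|f\|$.
\end{proof}

The counting in the next proof is that of a well-separated pair decomposition (cf.\ \cite{CK}).

\begin{prop}
For $0<\delta\le1$ we have $\sum_{|U_{jk}|^2<\delta}|U_{jk}|^2\le400\,\delta^{1/3}q$.
\end{prop}

\begin{proof}
Let $\eps=\delta^{1/3}$. Call $(j,k)$ good if, with $d=|x_j-y_k|$,
$$\mu_j\ge\eps\,\mu(B(x_j,d))\quad\text{and}\quad\nu_k\ge\eps\,\nu(B(y_k,d)).$$
Apply Lemma 2.1 in each row at the least $d$ for which the first inequality fails, and likewise in each column. This shows that the pairs which are not good contribute at most $8\eps q$. It remains to prove that there are at most $392\,q/\eps^2$ good pairs.

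Enumerate $Z$ so that each point is as far as possible from the set of its predecessors. Let $r(z)$ be this distance, with $r=\infty$ for the first point. Then $r$ is nonincreasing along the enumeration, and every point of $Z$ is at distance less than $s$ from $\{z:r(z)\ge s\}$.

Given a good pair, take $s=d/3$ and choose such points near $x_j$ and near $y_k$. They are distinct, and the later one, $z$, satisfies $d/3\le r(z)\le5d/3$. Charge the pair to $z$. Both $x_j$ and $y_k$ lie in $B(z,4r(z))$, which is covered by $14$ intervals $I$ of length $3r(z)/5\le d$. If $x_j\in I$, then $\mu_j\ge\eps\mu(I)$. So at most $14/\eps$ indices $j$, and at most $14/\eps$ indices $k$, occur in pairs charged to $z$. Summing over the $2q$ points $z$ gives the bound.
\end{proof}

Large entries may still join points which are far apart in the order of $Z$. If this happens often, some column decays exponentially.

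\begin{prop}
Let $\delta,\gamma\in(0,1)$. There are $C\ge1$ and $\kappa\in(0,1)$, and for each large $m$ a number $K$, all independent of $q$ and $U$, with the following property. Suppose that at least $\gamma q$ pairs satisfy $|U_{jk}|^2\ge\delta$ and have at least $K$ points of $Z$ in their span. Then there are a column $k$ and a set $\Lambda$ of at most $Cm$ indices such that
\begin{equation}
\sum_{j\notin\Lambda}|U_{jk}|^2\le C\kappa^m .
\end{equation}
\end{prop}

\begin{proof}
We consider only the pairs in the hypothesis. By Lemma 2.1, such a pair with span of length $d$ satisfies
\begin{equation}
\mu_j\ge\tfrac\delta4\,\mu(B(x_j,d)),\qquad\nu_k\ge\tfrac\delta4\,\nu(B(y_k,d)).
\end{equation}
Fix a span $I$. By (2.2), at most $8/\delta$ points of $I$ are endpoints of spans at least as long as $I$. Each point is an endpoint of at most $1/\delta$ spans. Colouring the spans greedily in order of decreasing length, we obtain a family of at least $\gamma'q$ spans, $\gamma'=\gamma\delta^2/8$, in which any two are disjoint or one lies in the interior of the other.

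Under inclusion this family is a forest with at most $2q/K$ leaves. It splits into at most $4q/K$ chains in which each member, except the largest, is the only child of the next. Take $K\ge24m/\gamma'$. From these chains we can cut at least $\gamma'q/(6m)$ disjoint blocks $I_0\subset\dots\subset I_{2m}$ of consecutive members. The sets $I_{2m}\setminus I_0$ of different blocks are disjoint. So for some block the set $\Lambda=\{j:x_j\in I_{2m}\setminus I_0\}$ has at most $6m/\gamma'$ elements.

Let $(j_l,k_l)$ be the pair with span $I_l$, and put $\kappa=1-\delta/4$. By (2.2),
$$\mu(I_{l-1})\le\kappa\,\mu(I_l),\qquad\nu(I_{l-1})\le\kappa\,\nu(I_l).$$
Fix $s$ with $\delta^2\kappa^{-s}\ge16$, and assume $m>s$. The entries of $U$ have modulus at most one, so
$$|x_{j_{l+s}}-y_{k_l}|^2\ge\mu_{j_{l+s}}\nu_{k_l}\ge\tfrac\delta4\kappa^{-s}\mu_{j_l}\nu_{k_l}\ge4|I_l|^2 .$$
The same holds with $x$ and $y$ exchanged. Thus both endpoints of $I_{l+s}$ are at distance at least $|I_l|$ from $I_l$.

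Take $k=k_m$. If $x_j\notin I_{2m}$ and $l=2m-s$, then $|x_j-y_{k_l}|\le2|x_j-y_k|$. Comparing the columns $k$ and $k_l$, we get
$$\sum_{x_j\notin I_{2m}}|U_{jk}|^2\le4\nu_k/\nu_{k_l}\le16\,\delta^{-1}\kappa^{m-s}.$$
If $x_j\in I_0$ and $l=m-s$, then $|x_{j_l}-y_k|\le2|x_j-y_k|$. Comparing with the entry $U_{j_lk}$, we get
$$\sum_{x_j\in I_0}|U_{jk}|^2\le4\mu(I_0)/\mu_{j_l}\le16\,\delta^{-1}\kappa^{m-s}.$$
These two bounds give (2.1).
\end{proof}

\section{The relative commutant of $H_{\alpha,\lambda}$}

We return to irrational $\alpha$, and $N$ now denotes the integrated density of states of $H=H_{\alpha,\lambda}$. Let $\mathcal B=C^*(w^2,H)$. Conjugating (1.1) by $w^2$ shows that $T\in\mathcal B$. Moreover
\begin{equation}
\begin{split}
TT^*&=1+\lambda^2+\lambda(\omega w^2+\bar\omega w^{-2}),\\
T^*T&=1+\lambda^2+\lambda(\bar\omega w^2+\omega w^{-2}),
\end{split}
\end{equation}
so $\mathcal B$ is the closed span of the elements $w^{2m}T^k$ and $w^{2m}T^{*k}$. It is weakly dense in $R$, because $1+\lambda\omega w^2$ has trivial kernel.

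A bounded functional $\psi$ on $A_\alpha$ is an \emph{$E$-functional} if $\psi(Ha)=\psi(aH)=E\psi(a)$ for all $a$. A state with this property is an \emph{eigenstate} at $E$. One exists for every $E\in\spec(H)$: extend the corresponding character of $C^*(H)$. The study of eigenstates through difference equations, as in the next lemma, goes back to Riedel \cite{R}.

\begin{lem}
Let $E\in\spec(H)$ and let $\psi$ be an $E$-functional with $\psi(1)=0$. If $\psi(T)=0$, or if $\lambda=1$, then $\psi$ vanishes on $\mathcal B$.
\end{lem}

\begin{proof}
For any $E$-functional put $r_m=\psi(w^{2m})$, $s_m=\psi(w^{2m}T)$ and $s'_m=\psi(w^{2m}T^*)$. Taking $a=w^{2m}$ gives
$$s_m+s'_m=\omega^{2m}s_m+\omega^{-2m}s'_m=Er_m,$$
so $s_m=Er_m/(1+\omega^{2m})$ for $m\ne0$. Taking $a=w^{2m}T$ and eliminating $\psi(w^{2m}T^2)$ gives
$$\omega^{2m}\psi(w^{2m}TT^*)-\omega^{-2m}\psi(w^{2m}T^*T)=E(\omega^{2m}-1)s_m .$$
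By (3.1), for all $m\in\Z$ this reads
\begin{multline*}
\lambda\sin\big((2m+1)\pi\alpha\big)r_{m+1}+\lambda\sin\big((2m-1)\pi\alpha\big)r_{m-1}\\
=\Big(\tfrac{E^2}{2}\tan(\pi m\alpha)-(1+\lambda^2)\sin(2\pi m\alpha)\Big)r_m .
\end{multline*}
Let $\tilde r_m$ be the solution given by an eigenstate, so that $\tilde r_0=1$. The Wronskian $\sin((2m+1)\pi\alpha)(r_{m+1}\tilde r_m-r_m\tilde r_{m+1})$ is independent of $m$. It vanishes, since both solutions are bounded and the sine takes arbitrarily small values. So $r_0=0$ forces $r_1=0$, and then $r_m=0$ for all $m$.

It follows that $\psi(f(w^2)T)=\psi(T)\int_\T f$ for $f\in C(\T)$. If $\lambda=1$, take $f(z)=(|1+\omega z|+\eps)^{-1}$. Then $\|f(w^2)T\|\le1$, while $\int f\to\infty$ as $\eps\to0$. Hence $\psi(T)=0$ in this case too. Thus all $r_m,s_m,s_m'$ vanish. The relation $\psi(aH)=E\psi(a)$ and (3.1) now show, by induction on $k$, that $\psi$ vanishes on all $w^{2m}T^k$ and $w^{2m}T^{*k}$.
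\end{proof}

Let $A=W^*(H)=L^\infty(dN)$ and $B=A'\cap R$, with trace preserving conditional expectations $\EE_A$ and $\EE_B$. As $A_\alpha$ is separable, for $b\in B$ the formula $a\mapsto\EE_A(ba)(E)$ defines an $E$-functional for $dN$-almost every $E$. For $b=1$ we obtain eigenstates $\varphi_E$ with $\tau=\int\varphi_E\,dN(E)$. They satisfy $\varphi_E(T)=E/2$, since $\sigma^2$ fixes $H$ and exchanges $T$ and $T^*$.

\begin{cor}
The algebra $B$ is maximal abelian in $R$. If $\lambda=1$, then $B=A$.
\end{cor}

\begin{proof}
Write $\EE_B(T)=\frac12H+iV$ with $V=V^*\in B$. Let $B_0$ be the abelian algebra $W^*(H,V)$ if $\lambda<1$, and $A$ if $\lambda=1$. If $b\in B$ is orthogonal to $B_0$, the associated $E$-functionals satisfy the hypotheses of Lemma 3.1. So $\tau(b\mathcal B)=0$ and $b=0$. Hence $B=B_0$ is abelian, and $B'\cap R\subset A'\cap R=B$.
\end{proof}

Choose odd primes $q_n\to\infty$ and fractions $\alpha_n\in(4/q_n)\Z\cap(0,1)$ with $\alpha_n\to\alpha$. We apply Section 1 with $q=q_n$ and $\rho=e^{\pi i\alpha_n/2}$. A $*$-polynomial in $u$ and $w$ then defines a bounded sequence of matrices, always written in the bases $(\xi_j)$. Its normalized traces converge to its trace in $A_{\alpha/2}$, because $u^lw^m$ has trace zero unless $q_n$ divides $l$ and $m$. We write $\|\cdot\|_2$ for the normalized Hilbert--Schmidt norm.

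For $a\in L^2(R)$, let $\eta_a$ be its joint spectral measure for left and right multiplication by $H$:
$$\int f(E')g(E)\,d\eta_a(E',E)=\tau\big(a^*f(H)\,a\,g(H)\big).$$
If $a\in A_\alpha$, then $d\eta_a=d\eta_{a,E}(E')\,dN(E)$, where $\int f\,d\eta_{a,E}=\varphi_E(a^*f(H)a)$.

\begin{thm}
For every irrational $\alpha$ and every $\lambda>0$, the algebra $\{H_{\alpha,\lambda}\}'\cap R$ is a Cartan subalgebra of $R$. For $\lambda=1$ it equals $W^*(H_\alpha)$.
\end{thm}

\begin{proof}
Call a bounded sequence of matrices $a$ sparse if for each $\eps>0$ there is $K$ such that, for large $n$, deleting entries from $a$ produces a matrix $a'$ with at most $K$ nonzero entries in each row and column and with $\|a-a'\|_2\le\eps$. We have $\|a'\|\le K\|a\|$ and
\begin{equation}
\|ab-a'b'\|_2\le\|a-a'\|_2\|b\|+\|a'\|\,\|b-b'\|_2 .
\end{equation}
Choosing $a'$ first and $b'$ afterwards, we see that the sparse sequences form a $*$-algebra. It contains the diagonal matrix $H$ and, by Proposition 2.2, also $w$.

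Let $a$ be a $*$-polynomial in $w^2$ and $H$. We claim that $\eta_{a,E}$ is purely atomic for almost every $E$. Choose $k\in\{-h,\dots,h\}$ uniformly at random. Along a subsequence, $E_k$ and the numbers $(u^lw^m)_{kk}$ converge jointly in law. The limit consists of an energy $E$ with law $dN$ and a state $\varphi$ of $A_{\alpha/2}$ which restricts to an eigenstate at $E$. Since $\xi_k$ is even or odd, $\varphi(T)=E/2$. By Lemma 3.1, $\varphi=\varphi_E$ on $\mathcal B$ almost surely. So the random measures $\sum_j|a_{jk}|^2\delta_{E_j}$ converge in law to $\eta_{a,E}$. The mass which a positive measure on $[-4,4]$ has outside its $K$ largest atoms is a lower semicontinuous function of the measure. Its mean value for $\eta_{a,E}$ is therefore at most $\eps^2$, with $K$ as in the definition of sparseness. This proves the claim.

The rest of the argument is standard. By the claim for $a$ and for $a^*$, the measure $\eta_a$ is carried by a Borel set whose vertical and horizontal sections are countable. Such a set is a countable disjoint union of graphs of partial Borel injections. So $a$ is an orthogonal sum of vectors $y\in L^2(R)$, each satisfying
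$$f(H)\,y=y\,(f\circ\phi)(H)\qquad\text{for all bounded Borel $f$},$$
where $\phi$ is such an injection and $f\circ\phi=0$ off its domain. Let $y=z|y|$ be the polar decomposition. Since $\phi$ is injective, $|y|$ commutes with $A$, so $|y|\in L^2(B)$. The partial isometry $z$ satisfies the same relation as $y$, whence $zBz^*\subset B$ and $z^*Bz\subset B$. By a lemma of Dye (see \cite[Ch.~6]{SS}), a partial isometry with this property is the product of a unitary normalizing the maximal abelian algebra $B$ and a projection in $B$. The normalizing unitaries therefore span a dense subspace of $L^2(R)$, and so generate $R$.
\end{proof}

\section{Eigenvectors in the case $\lambda=1$}

From now on $\lambda=1$. Let $\Sigma$ be the compact set of limit points of eigenvalues of the finite matrices $H$ as $n\to\infty$. Over the rotation $\theta\mapsto\theta+\alpha$ of $\R/2\Z$ consider the cocycles
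$$M_1(\theta)=\begin{pmatrix}E&-4\cos^2\pi\theta\\1&0\end{pmatrix},\quad
M_2(\theta)=\begin{pmatrix}E-4\cos\pi(\theta+\frac\alpha2)&4\sin^2\pi\theta\\1&0\end{pmatrix}.$$
With $\alpha_n$ in place of $\alpha$, the first generates the determinants of the blocks of $E-H$ on consecutive points $\zeta,\omega\zeta,\dots$. The second, started at $\theta=0$, generates the polynomials $P_l$. Indeed, in (1.2) the diagonal entry at $h-l$ is $4\cos\pi(l+\frac12)\alpha_n$, and $\beta_{h-l}=2\sin\pi l\alpha_n$.

We use the following theorem of Avila, Jitomirskaya and Sadel \cite{AJS}. The Lyapunov exponents of analytic one-frequency matrix cocycles, not necessarily invertible, are jointly continuous in the real frequency and the cocycle at every point with irrational frequency.

\begin{lem}
For each $\eps>0$ there is $C_\eps$ such that the $l$-step products of $M_1$ and of $M_2$ have norm at most $C_\eps e^{\eps l}$, for all $l$, all $\theta$ and all $E\in\Sigma$.
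\end{lem}

\begin{proof}
First take the frequency $\alpha_n$ and an eigenvalue $E$ of the finite matrix. The $q$-step products have determinant of modulus at most $4$. Their traces are real Laurent polynomials in $z=e^{\pi i\theta}$ of degree at most $q$, invariant under $z\mapsto\omega z$. So they have the form $k_0+k_1z^q+\bar k_1z^{-q}$.

For $M_1$ the trace is even in $z$, hence constant. At $\theta=0$ the determinant is $4$, and the eigenvector of $H$ supplies an eigenvalue of modulus $\prod_\zeta|1+\omega\zeta^2|=2$. So the trace has modulus at most $4$.

For $M_2$, put $G(z)=\operatorname{diag}(1,-z/\rho)$. As $z\to\infty$,
$$G(\omega z)M_2G(z)^{-1}=-\rho z\begin{pmatrix}2&-1\\1&0\end{pmatrix}+O(1).$$
The last matrix is unipotent, so $|k_1|=2$. At $\theta=0$ the trace is $\det(E-L)=0$. So it has modulus at most $8$ for all $\theta$.

In both cases the spectral radius is at most $9$, and the top Lyapunov exponent is at most $q^{-1}\log9$. By the theorem just quoted, both top exponents are nonpositive at the frequency $\alpha$ for $E\in\Sigma$. The uniform bound follows from subadditivity, the unique ergodicity of the rotation and the compactness of $\Sigma$.
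\end{proof}

\begin{lem}
Let $C\ge1$ and $\kappa\in(0,1)$. There are arbitrarily large $m$ such that, for all large $n$, no column of $(w_{jk})$ satisfies {\em (2.1)} with $|\Lambda|\le Cm$.
\end{lem}

\begin{proof}
Put $\eps=|\log\kappa|/(3000C)$. Let $Q$ be a large continued fraction denominator of $\alpha$ and $m=\lfloor Q/(200C)\rfloor$. Then $\|l\alpha\|>1/(2Q)$ for $0<l<Q$. If $r\le Q$ and the points $\theta+l\alpha$, $0\le l<r$, are at distance at least $1/(8Q)$ from $\Z$, then
\begin{equation}
\prod_{0\le l<r}|2\sin\pi(\theta+l\alpha)|>e^{-\eps Q}.
\end{equation}
To see this, replace $\log|2\sin\pi\theta|$ by its maximum with $\log(\eps/32)$. The new function is continuous and has positive integral, so its sums of length at most $Q$ exceed $-\eps Q/2$ when $Q$ is large. By the separation of the points, the replacement changes the sum by at most $2\sum_{l\ge1}\log^+\frac{\eps Q}{4l}\le\eps Q/2$.

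By Lemma 4.1, the products of at most $Q$ steps of $M_1$ or $M_2$ have norm less than $e^{\eps Q}$. For fixed $Q$ and large $n$, all these estimates remain true for $\alpha_n$ and all eigenvalues of the finite matrix. In particular $|p_l(E_j)|\le e^{2\eps Q}$ for $l<Q$, and (1.5) gives
$$|(w^r)_{jk}|\le Qe^{4\eps Q}|w_{jk}|,\qquad r\le Q\ \text{odd}.$$
Suppose that column $k$ satisfies (2.1). Let $M=\lfloor Q/2\rfloor$ and let $\Gamma$ be the Gram matrix of the vectors $w^{2l+1}\xi_k$, $0\le l<M$. Splitting the coordinates according to $\Lambda$, we write $\Gamma$ as a matrix of rank at most $Q/200$ plus a positive matrix of trace at most $Q^3e^{8\eps Q}C\kappa^m<e^{-5\eps Q}$. So at most $Q/200$ eigenvalues of $\Gamma$ are at least $e^{-5\eps Q}$. We show that there are more.

Write $\xi=\xi_k$ and $\omega\zeta^2=e^{2\pi i\theta(\zeta)}$. Then $\theta(\omega\zeta)=\theta(\zeta)+\alpha_n$, and the entry of $H$ joining $\zeta$ to $\omega\zeta$ has modulus $|2\cos\pi\theta(\zeta)|$. Up to a diagonal unitary conjugation, $\Gamma$ is the $M\times M$ Toeplitz matrix of the probability measure $S=q^{-1}\sum_\zeta|\xi(\zeta)|^2\delta_{\theta(\zeta)}$ on $\R/\Z$.

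Choose an arc $I$ of length $1/(16Q)$ with $S(I)\ge1/(16Q)$. The arcs $I_l=I+l\alpha_n$, $-M\le l<M$, are more than $1/(4Q)$ apart, so at most one comes within $1/(8Q)$ of $\frac12$. Assume that none with $l\ge0$ does; otherwise argue in the opposite direction. Solve the eigenvalue equation backwards from $\omega^l\zeta$ and $\omega^{l+1}\zeta$. The bound on $M_1$ and (4.1) give
$$|\xi(\zeta)|^2\le5e^{4\eps Q}\big(|\xi(\omega^l\zeta)|^2+|\xi(\omega^{l+1}\zeta)|^2\big),\qquad\theta(\zeta)\in I,\ 0\le l<M-1 .$$
Hence at least $M/3$ of the arcs have $S(I_l)\ge e^{-5\eps Q}$.

Let $\Gamma'$ be the Toeplitz matrix of the sum of the normalized restrictions of $S$ to these arcs. Then $\Gamma\ge e^{-5\eps Q}\Gamma'$ and $\operatorname{Tr}\Gamma'\ge M^2/3$. The large sieve inequality (\cite{MV}) says that the $M\times M$ Toeplitz matrix of a sum of unit masses at $d$-separated points has norm at most $M+1/d$. Averaging it over the choice of one point in each arc gives $\|\Gamma'\|\le M+4Q\le10M$. So $\Gamma'$ has at least $(M^2/3-M)/(10M)\ge Q/100$ eigenvalues which are at least $1$. This is a contradiction.
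\end{proof}

\begin{prop}
For each $\eps>0$ there is $K$ such that, for large $n$, the matrix $w$ is within $\eps$ in $\|\cdot\|_2$ of its part on the diagonals with $j-k$ odd and $|j-k|\le K$. The same holds for $u$, with $j-k$ even.
\end{prop}

\begin{proof}
By Proposition 2.2 we may discard the entries with $|w_{jk}|^2<\delta$, for a small $\delta$. Let $\gamma$ be small. Proposition 2.3 and Lemma 4.2 give $K$ such that, for large $n$, fewer than $\gamma q$ of the remaining pairs have $K$ or more points of $Z=\{\pm x_j\}$ in their span. We discard these too.

Consider a pair which is left. If $j-k$ is odd, then $x_j$ and $-x_k$ have the same sign and the span contains exactly $|j-k|+1$ points, so $|j-k|<K$. If $j-k$ is even, the span contains $0$, so $j$ and $k$ are among the first $K$ indices. There are at most $K^2$ such pairs, which is negligible as $q\to\infty$. This proves the assertion for $w$.

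Since $u$ is a $\|\cdot\|_2$-limit of $*$-polynomials in $w^2$ and $H$, and the traces converge, the assertion for $u$ follows from (3.2).
\end{proof}

\begin{thm}
Let $\alpha$ be irrational. There is a set $\Omega\subset\R$ of full measure with the following properties.

{\em (i)} For $t\in\Omega$, the operator $H_\alpha$ has exactly one eigenstate at $e(t)$. Its GNS representation $\pi_t$ is irreducible and has an orthonormal basis $(\delta_k)_{k\in\Z}$ with
$$\pi_t(H_\alpha)\,\delta_k=e(t+k\alpha)\,\delta_k .$$

{\em (ii)} For $t,t'\in\Omega$, the representations $\pi_t$ and $\pi_{t'}$ are equivalent if and only if $t'\in\pm t+\Z+\alpha\Z$.

{\em (iii)} The trace representation of $A_\alpha$ is equivalent to $\int^\oplus_{[0,1/2]}\pi_t\,dt$.
\end{thm}

\begin{proof}
We take a local limit in the manner of \cite{BS}. Choose $j\in\{-h,\dots,h\}$ uniformly at random and put $t_n=j\alpha_n/2\in\R/\Z$. Shift the indices by $j$ and extend by zero, so that the matrices $u,w,H$ act on $\ell^2(\Z)$. Along a subsequence, $t_n$ and all the entries converge jointly in law. By Skorokhod's theorem we may assume that they converge almost surely. The limit $t$ is uniform on $\R/\Z$, and the law of the limit matrices is invariant under the shift of $\Z$.

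By Proposition 4.3, each row and column of the limits of $u$ and $w$ has expected squared norm one, hence norm one almost surely. So the matrices and their adjoints converge strongly. The limit is a random representation $\pi$ of $A_{\alpha/2}$, and the mean of $\langle\pi(a)\delta_l,\delta_l\rangle$ is the trace of $a$. The operator $\pi(u)$ preserves the parity of the index, $\pi(w)$ reverses it, and $\pi(H)$ is diagonal.

The distribution functions of the eigenvalues converge uniformly to the continuous function $N$. By Lemma 1.2, the $l$-th diagonal entry $E$ of $\pi(H)$ therefore satisfies $1-N(E)=2\|t+l\alpha/2\|$. It lies in $\spec(H)$, so almost surely
$$\pi(H)\delta_l=e(t+l\alpha/2)\,\delta_l,\qquad l\in\Z,$$
and these eigenvalues are distinct.

To prove that $\pi$ is irreducible, it now suffices to show that the graph on $\Z$ whose edges are the nonzero entries of $\pi(w)$ is connected. Approximate $u$ in $\|\cdot\|_2$ by $*$-polynomials in $w^2$ and $H$, with summable errors. This shows that almost surely each component spans a subspace reducing $\pi$. Since $A_{\alpha/2}$ has no finite dimensional representations, all components are infinite.

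Suppose that two edges $\{l,m\}$ and $\{l',m'\}$ cross, where $l,l'$ are even and $m,m'$ are odd. Among the three pairings of four points on a line, the crossing one has the largest product of lengths. Applying this to the points $|x_j|$ in (1.3) and passing to the limit, we get
$$|\pi(w)_{lm'}\,\pi(w)_{l'm}|\ge|\pi(w)_{lm}\,\pi(w)_{l'm'}|>0 .$$
Here we used $|w_{jk}|=|w_{kj}|$. So edges of different components never cross. As the components are infinite, no vertex of one lies between the ends of an edge of another. Hence they are intervals. If there were more than one, they would be two half-lines, and the point of separation would have a shift invariant finite law on $\Z$. This is impossible, so $\pi$ is irreducible almost surely.

The subspace $\ell^2(2\Z)$ reduces $\pi(A_\alpha)$, and the monomials of odd degree in $w$ compress to zero on it. So $A_\alpha$ acts irreducibly there, and $H$ has the eigenvalues $e(t+k\alpha)$, $k\in\Z$. Such a representation thus exists for almost every $t$.

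For (i), it remains to prove that the eigenstate is unique. By Lemma 3.1, all eigenstates $\varphi$ at $E$ agree on $\mathcal B$. In particular they give the same spectral measure $S_E$ to $w^2$. Since $\int S_E\,dN(E)$ is Haar measure, for almost every $E$ the countable set $Y=\{-\omega^l:l\in\Z\}$ is $S_E$-null. By the Cauchy--Schwarz inequality, the measure $f\mapsto\varphi(f(w^2)u^k)$ is absolutely continuous with respect to $S_E$. For $k\geq0$ we have $T^k=f_k(w^2)u^k$, where $f_k$ has no zeros outside $Y$. So this measure is determined by $\varphi|_{\mathcal B}$, and hence so is $\varphi$. As $e$ carries Lebesgue measure on $\R/\Z$ to $dN$, this proves (i).

We may take $\Omega$ invariant under $t\mapsto-t$ and under $\Z+\alpha\Z$. Equivalent representations have the same eigenvalues. Conversely, $\delta_k$ defines the unique eigenstate at $e(t+k\alpha)=e(-t-k\alpha)$. This proves (ii). Finally, the eigenstate at $e(t)$ is $\varphi_{e(t)}$ for almost every $t$. So the map $af(H)\mapsto\big(f(e(t))\,\pi_t(a)\delta_0\big)_t$ extends to a unitary from $L^2(R)$ onto the direct integral over $[0,\frac12]$ with measure $2\,dt$. This proves (iii).
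\end{proof}

\begin{cor}
For every $a\in L^2(R)$, the measure $\eta_a$ is carried by the set of $(E',E)$ with $N(E')\in\pm N(E)+2\Z+2\alpha\Z$. The operator $a\mapsto H_\alpha a-aH_\alpha$ on $L^2(R)$ has no absolutely continuous spectrum.
\end{cor}

\begin{proof}
By density we may take $a\in A_\alpha$. Theorem 4.4 gives
\begin{equation}
\eta_a=\int_0^1\sum_{k\in\Z}|\langle\pi_t(a)\delta_0,\delta_k\rangle|^2\,\delta_{(e(t+k\alpha),\,e(t))}\,dt,
\end{equation}
which proves the first assertion. Since $\spec(H_\alpha)$ has measure zero (\cite{L},\cite{AK}), the variation of $e$ on a period is the sum of its jumps. The same then holds for $t\mapsto e(t+k\alpha)-e(t)$. The range of such a function is a null set: after finitely many jumps are removed, the variation is arbitrarily small. So the image of $\eta_a$ under $(E',E)\mapsto E'-E$ is singular.
\end{proof}

\begin{cor}
There is a $*$-isomorphism of $R$ onto $R^{\sigma^2}$ which takes $H_\alpha$ to $\tilde e(u)$, where $\tilde e(e^{2\pi it})=e(t)$.
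\end{cor}

\begin{proof}
Use $e$ to identify the Cartan subalgebra $W^*(H_\alpha)$ with $L^\infty[0,\frac12]$. By (4.2) and the irreducibility of $\pi_t$, its equivalence relation is $t'\in\pm t+\Z+\alpha\Z$. The algebra $R^{\sigma^2}$ is spanned by the elements $f(u)v^k+f(u^*)v^{-k}$, and the even functions of $u$ form a Cartan subalgebra of it with the same relation. A Cartan inclusion is determined by its relation and a $2$-cocycle, and the cocycle is trivial when the relation is hyperfinite (\cite{FM}). Our relation comes from an action of the infinite dihedral group, so it is hyperfinite (\cite{CFW}). The identification of the two Cartan subalgebras therefore extends to the factors.
\end{proof}

\end{document}
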